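\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ie}{{\mathcal I}}
\newcommand{\Con}{{\rm Con}}
\newcommand{\Conc}{{\rm Con}_{\rm c}}
\newcommand{\Idl}{{\rm Id}}
\newcommand{\identity}{{\rm id}}
\newcommand{\Alg}{{\bf Alg}}
\newcommand{\Sem}{{\bf Sem}}
\newcommand{\Sets}{{\bf Sets}}

\numberwithin{equation}{section}

\begin{document}

\title{Diagrams of congruence lattices and Erd\H{o}s cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no large cardinals are needed to extend the Gr\"atzer--Schmidt
theorem to diagrams of algebraic lattices indexed by arbitrary posets. This answers
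a question of Gillibert and Wehrung. More precisely, given a small category~$\Ie$,
every $\Ie$-indexed diagram of join-semilattices with zero arises as the diagram of
compact congruences of a diagram of algebras (whose sets of operations may vary
along the arrows) if and only if all morphisms of $\Ie$ are monomorphisms.
In that case the algebras can be taken to be coset spaces of free groups, so the
diagram is also realized by intervals in subgroup lattices.
\end{abstract}

\maketitle

\section{Introduction}

Representation problems for congruence lattices often lead to infinite combinatorics.
By a theorem of Gr\"atzer and Schmidt~\cite{GS}, every algebraic lattice is the
congruence lattice of an algebra, and T\r{u}ma~\cite{Tuma} proved that it is even an
interval in the subgroup lattice of a group. When the algebras are restricted, questions
of size appear. No fixed similarity type suffices for all algebraic lattices~\cite{FLT},
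and Wehrung's solution of Dilworth's congruence lattice problem~\cite{Wehrung}
rests on Kuratowski's free set theorem.

Since the work of Pudl\'ak~\cite{Pudlak2}, a central theme in this subject has been the
representation of whole diagrams. One is given a commutative diagram of algebraic
lattices, or equivalently of their semilattices of compact elements, and looks for a
commutative diagram of algebras that induces it. Obstructions were found in~\cite{TW},
and a special case of the problem for a single arrow was treated in~\cite{Lampe}.

The most general positive result that we know of is due to Gillibert and
Wehrung~\cite[Section~4.7]{GW}. They proved that a diagram of join-semilattices with
zero indexed by a poset $P$ is induced by a diagram of unary algebras, whose sets of
operations increase along~$P$, provided that either $P$ is finite or there is a proper
class of Erd\H{o}s cardinals. Their method encodes the diagram in one large semilattice,
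applies the Gr\"atzer--Schmidt theorem to it, and extracts the required diagram
by a free set argument. For infinite posets, this last step is where large cardinals are used.
Erd\H{o}s cardinals are inaccessible~\cite{Kanamori}, so their existence cannot
be proved in ZFC if ZFC is consistent. Whether the assumption can be removed was left
open in~\cite{GW}.

In this article, we show that it can be removed, and we determine all index categories
for which the conclusion is true. They are the small categories in which every morphism
is a monomorphism. Besides posets, these include groups, free categories on directed graphs,
and all small categories of structures and embeddings. Our algebras are transitive
$G$-sets, so T\r{u}ma's theorem is extended to diagrams at the same time. They are
countable if the data are countable. As a consequence, every group action on an algebraic
lattice is realized by an action on an interval in a subgroup lattice, and the
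representation by intervals can be made functorial with respect to embeddings.

To see where the difficulty lies, suppose that one builds an algebra together with a distance
function taking values in the given semilattice, by adding new points step by step.
Two points are usually joined by several routes, and their distance ought to be the meet
of the lengths of these routes. But a join-semilattice need not have meets, and the maps in
a diagram need not preserve those that exist. We therefore use only extensions in which the
shortest route is given by a formula involving joins alone. Such extensions can be performed
at all objects of the diagram at once, whatever its size, and they are flexible enough to
turn partial operations into permutations.

Several ingredients are classical. Distances with values in a lattice, and the extension
by three points in Proposition~\ref{joincell}, come from J\'onsson~\cite{Jonsson};
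see also Pudl\'ak's proof~\cite{Pudlak1} of the Gr\"atzer--Schmidt theorem. The use of
three unary operations to force one pair into the congruence generated by another
goes back to~\cite{GS}. Gates are borrowed from metric geometry~\cite{DS}, where extending
partial isometries by repeated amalgamation is also a familiar device. All the facts
that we need are proved below.

\section{Preliminaries from universal algebra}
\label{section2}

We begin by fixing terminology. A \textit{semilattice\/} will always be a join-semilattice
with a least element~$0$, and \textit{homomorphisms\/} preserve $\vee$ and~$0$.
The resulting category is denoted by~$\Sem$. An \textit{ideal\/} of a semilattice $S$ is a
nonempty subset that is closed downwards and under finite joins. The ideals form an
algebraic lattice $\Idl\,S$ whose compact elements are the principal ideals, and every
algebraic lattice is isomorphic to $\Idl\,S$ where $S$ is its semilattice of compact
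elements. Under this correspondence, homomorphisms of semilattices become the maps of
algebraic lattices that preserve arbitrary joins and compactness.

An \textit{algebra\/} is a nonempty set $A$ together with a family of finitary operations,
indexed by a set $\Omega$ of \textit{operation symbols}. It is \textit{unary\/} if all its
operations have arity one. A \textit{morphism\/} $(A,\Omega)\to(A',\Omega')$ consists of a
function $f\colon A\to A'$ and an arity-preserving function $t\colon\Omega\to\Omega'$ such that
\[ f(\omega(a_1,\ldots,a_n))=t(\omega)(f(a_1),\ldots,f(a_n)) \]
for every $n$-ary symbol $\omega$ and all $a_1,\ldots,a_n\in A$. We denote this category
by~$\Alg$. If $t$ is an inclusion, then $f$ is just a homomorphism from $A$ to a reduct
of~$A'$. The morphisms considered in~\cite{GW} are of this kind.

We write $\Con\,A$ for the lattice of congruences of~$A$, and $\Theta(a,b)$ for the least
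congruence containing the pair $(a,b)$. The finite joins of congruences of the form
$\Theta(a,b)$ are the compact elements of $\Con\,A$, and they form a semilattice $\Conc A$.

If $H$ is a subgroup of a group~$G$, then $[H,G]$ denotes the lattice of subgroups of $G$
containing~$H$. A \textit{morphism of pairs\/} $\varphi\colon(G,H)\to(G',H')$ is a group
homomorphism with $\varphi(H)\subseteq H'$. It induces a map $[H,G]\to[H',G']$ sending $K$
to the subgroup generated by $H'$ and $\varphi(K)$. We view the coset space $G/H$ as a unary
algebra with $G$ as its set of operation symbols. Then $\varphi$ yields a morphism
$G/H\to G'/H'$ in~$\Alg$.

The following facts are well known.

\begin{proposition}
\label{functor}
\begin{itemize}
\item[{\rm (a)}] The assignment $A\mapsto\Conc A$ is a functor $\Alg\to\Sem$, where a
morphism $(f,t)$ sends $\Theta(a,b)$ to $\Theta(f(a),f(b))$.
\item[{\rm (b)}] There is an isomorphism $[H,G]\cong\Con(G/H)$ which is natural with
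respect to morphisms of pairs.
\end{itemize}
\end{proposition}

\begin{proof}
Given $(f,t)\colon A\to A'$, the inverse image under $f$ of a congruence of $A'$ is a
congruence of~$A$. The inverse image map has a left adjoint $\Con\,A\to\Con\,A'$, which sends
$\theta$ to the congruence generated by $(f\times f)(\theta)$. Left adjoints preserve joins and
are compatible with composition, and this one sends $\Theta(a,b)$ to $\Theta(f(a),f(b))$.
This proves~(a).

For~(b), associate with $K\in[H,G]$ the congruence $\theta_K$ that relates $gH$ and $g'H$
when $g^{-1}g'\in K$. The inverse of $K\mapsto\theta_K$ sends a congruence to the stabilizer of
the class of~$H$. The inverse image of $\theta_{K'}$ under the map induced by $\varphi$ is
$\theta_{\varphi^{-1}(K')}$, and naturality follows by passing to left adjoints.
\end{proof}

A \textit{diagram\/} indexed by a small category $\Ie$ is a functor defined on~$\Ie$. A diagram
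$A\colon\Ie\to\Alg$ \textit{lifts\/} a diagram $S\colon\Ie\to\Sem$ if $\Conc\circ A$ is
naturally isomorphic to~$S$. We write $S_k$ for the value of $S$ at an object~$k$, and
we denote the map induced by a morphism $v\colon k\to l$ again by~$v$. Recall that $v$ is a
\textit{monomorphism\/} if $vu=vu'$ implies $u=u'$. A poset is viewed as a category with one
morphism $p\to q$ whenever $p\le q$, so all its morphisms are monomorphisms.

\section{Preliminaries from metric geometry}
\label{section3}

Fix a semilattice~$S$. An \textit{$S$-space\/} is a nonempty set $X$ with a symmetric function
$d\colon X\times X\to S$ such that $d(x,x)=0$ and
\[ d(x,z)\le d(x,y)\vee d(y,z) \]
for all $x$, $y$, $z$. Distinct points may be at distance~$0$. For an ideal $J$ of~$S$, we write
$x\sim_J y$ if $d(x,y)\in J$. The triangle inequality is equivalent to the statement that
$\sim_J$ is transitive for every ideal~$J$, and this is how we will verify it. Identifying
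points at distance $0$ gives another $S$-space, called the \textit{separated quotient\/}
of~$X$. A map between $S$-spaces is \textit{isometric\/} if it preserves~$d$.

\begin{definition}
\label{ample}
{\rm An action of a group $G$ on an $S$-space $A$ by isometric maps is \textit{ample\/} if the
following conditions hold.
\begin{itemize}
\item[(A1)] The function $d\colon A\times A\to S$ is surjective.
\item[(A2)] If $d(x,y)\le s\vee t$, then there are $z_1,z_2,z_3\in A$ such that
\[ d(x,z_1)\le s,\quad d(z_1,z_2)\le t,\quad d(z_2,z_3)\le s,\quad d(z_3,y)\le t. \]
\item[(A3)] If $d(x,y)\le d(a,b)$, then there are $g_1,g_2,g_3\in G$ such that
\[ x=g_1a,\quad g_1b=g_2a,\quad g_2b=g_3a,\quad g_3b=y. \]
\end{itemize}}
\end{definition}

\begin{proposition}
\label{criterion}
Every ample action of a group $G$ on an $S$-space $A$ is transitive. If $A$ is viewed as a unary
algebra with operations from~$G$, then there is an isomorphism $\Conc A\cong S$ sending
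$\Theta(a,b)$ to $d(a,b)$ for all $a$ and~$b$.
\end{proposition}

\begin{proof}
Transitivity follows from (A3) with $a=b$ and $x=y$. Each $\sim_J$ is a congruence, and
(A1) implies that $J\mapsto{\sim_J}$ is an order embedding of $\Idl\,S$ into $\Con\,A$.

To prove that it is surjective, let $\theta$ be a congruence and put
\[ J=\{d(a,b)\mid (a,b)\in\theta\}. \]
By (A3), we have $(x,y)\in\theta$ whenever $d(x,y)$ is below some element of~$J$. Together
with~(A1), this shows that $J$ is closed downwards. Given $s,t\in J$, choose $x$ and $y$ with
$d(x,y)=s\vee t$, and take $z_1,z_2,z_3$ as in~(A2). Consecutive terms of the sequence
$x,z_1,z_2,z_3,y$ are related by~$\theta$, so $s\vee t\in J$. Hence $J$ is an ideal and
$\theta={\sim_J}$. Finally, the least ideal $J$ with $a\sim_J b$ is the one generated by $d(a,b)$.
\end{proof}

A \textit{gated map\/} from an $S$-space $Y$ to an $S$-space $X$ is an isometric map
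$e\colon Y\to X$ equipped with functions $\gamma\colon X\to Y$ and $\rho\colon X\to S$ such that
\begin{equation}
\label{gate}
d(x,e(y))=\rho(x)\vee d(\gamma(x),y)
\end{equation}
for all $x\in X$ and $y\in Y$. Thus every route from $x$ to the image of $e$ may as well pass
through $e(\gamma(x))$. Taking $x=e(y)$, we see that
\begin{equation}
\label{gatezero}
\rho(e(y))=0\quad\mbox{and}\quad d(\gamma(e(y)),y)=0.
\end{equation}

A \textit{cell\/} over an $S$-space $X$ is an $S$-space $C$ together with functions
$g\colon C\to X$ and $h\colon C\to S$, called \textit{gate\/} and \textit{height}, such that, for
every ideal~$J$, the set $C_J=\{c\in C\mid h(c)\in J\}$ has the following two properties.
\begin{itemize}
\item[(C1)] $C_J$ is a union of $\sim_J$-classes of $C$.
\item[(C2)] If $c,c'\in C_J$, then $c\sim_J c'$ if and only if $g(c)\sim_J g(c')$.
\end{itemize}
Given a family of cells over~$X$, let $X'$ be the disjoint union of $X$ and all these cells.
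Extend $g$ and $h$ to $X'$ by putting $g(x)=x$ and $h(x)=0$ for $x\in X$. Two points of
the same cell keep their distance, and for all other pairs we define
\begin{equation}
\label{glue}
d(w,w')=h(w)\vee d(g(w),g(w'))\vee h(w').
\end{equation}
We say that $X'$ is obtained from $X$ by \textit{attaching\/} the given cells.

\begin{proposition}
\label{attach}
The set $X'$ is an $S$-space, and the inclusion $X\to X'$, equipped with $g$ and~$h$,
is a gated map.
\end{proposition}

\begin{proof}
Fix an ideal $J$ and let $B=\{w\in X'\mid h(w)\in J\}$. By (\ref{glue}) and~(C2), two points of
$B$ are related by $\sim_J$ if and only if their gates are. A point outside $B$ belongs to some
cell~$C$. By~(\ref{glue}) it is related only to points of~$C$, and by~(C1) these lie outside~$B$.
Hence $\sim_J$ is transitive on~$X'$. The second claim is the case $w'\in X$ of~(\ref{glue}).
\end{proof}

Note that, if $c$ belongs to a cell $C$ and $w\notin C$, then (\ref{glue}) yields
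\begin{equation}
\label{through}
d(w,c)=h(w)\vee d(g(w),c).
\end{equation}
Consequently, to show that an isometric map $e\colon Y\to C$ is gated as a map into~$X'$, it is enough
to define $\gamma$ and $\rho$ on $X\cup C$ so that (\ref{gate}) holds there. For $w$ in any other
cell we then put
\begin{equation}
\label{othercells}
\gamma(w)=\gamma(g(w)),\qquad \rho(w)=h(w)\vee\rho(g(w)).
\end{equation}

We will use three kinds of cells. In the next three propositions, $X'$ denotes any space obtained
by attaching to $X$ a family of cells that includes the one under discussion.

Suppose first that $x,y\in X$ and $s,t\in S$ satisfy $d(x,y)\le s\vee t$. The \textit{join cell\/}
of $(x,y,s,t)$ is the $S$-space $C=\{z_1,z_2,z_3\}$ with
\[ d(z_1,z_2)=t,\qquad d(z_2,z_3)=s,\qquad d(z_1,z_3)=s\vee t. \]
The gates of $z_1,z_2,z_3$ are $x,x,y$, and their heights are $s$, $s\vee t$, $t$, respectively.

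\begin{proposition}
\label{joincell}
The join cell is a cell over~$X$, and in $X'$ we have $d(x,z_1)=s$ and $d(z_3,y)=t$.
\end{proposition}

\begin{proof}
If an ideal $J$ contains both $s$ and~$t$, then $C_J=C$ is a single class and $x\sim_J y$.
If $J$ contains $s$ but not~$t$, then $C_J=\{z_1\}$, which is a class. Similarly, $C_J$ is the
class $\{z_3\}$ if $J$ contains $t$ but not~$s$, and $C_J$ is empty if $J$ contains neither.
The two distances are given by~(\ref{glue}).
\end{proof}

Next, let $a,b,x,y\in X$, write $\delta=d(a,b)$ and $\varepsilon=d(x,y)$, and suppose that
$\varepsilon\le\delta$. The \textit{triple cell\/} of $(a,b,x,y)$ is the set $C=X\times\{1,2,3\}$
with the symmetric function $d$ given by
\begin{align*}
d((w,m),(w',m))&=d(w,w') && (m=1,2,3),\\
d((w,m),(w',m+1))&=d(w,b)\vee d(a,w') && (m=1,2),\\
d((w,1),(w',3))&=d(w,a)\vee\varepsilon\vee d(b,w'),
\end{align*}
and with the following gates and heights:
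\begin{align*}
g(w,1)&=x, & g(w,2)&=x, & g(w,3)&=y,\\
h(w,1)&=d(w,a), & h(w,2)&=\delta\vee d(w,a), & h(w,3)&=d(w,b).
\end{align*}
It consists of three copies of $X$ forming a chain from $x$ to~$y$. We write $e_m(w)=(w,m)$.

\begin{proposition}
\label{triplecell}
The triple cell is a cell over~$X$. The maps $e_1,e_2,e_3\colon X\to X'$ are gated, and each of the pairs
\[ (x,e_1(a)),\quad (e_1(b),e_2(a)),\quad (e_2(b),e_3(a)),\quad (e_3(b),y) \]
is at distance~$0$.
\end{proposition}

\begin{proof}
Fix an ideal~$J$, and let $[w]_m$ denote the $\sim_J$-class of $w$ in the $m$th copy of~$X$.

Suppose that $\delta\notin J$, so that $a\not\sim_J b$. Then $\sim_J$ on $C$ is obtained from the
three copies of $\sim_J$ by merging $[b]_1$ with $[a]_2$, merging $[b]_2$ with $[a]_3$, and, if
$\varepsilon\in J$, merging $[b]_3$ with $[a]_1$. These six classes are distinct, so the result is an
equivalence relation. The set $C_J$ is $[a]_1\cup[b]_3$. It is a union of classes, and it is a single
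class precisely when $x\sim_J y$.

If $\delta\in J$, then $\varepsilon\in J$, so $a\sim_J b$ and $x\sim_J y$. In this case $\sim_J$ on $C$
is obtained by merging $[a]_1$, $[a]_2$ and $[a]_3$ into one class, and this class is~$C_J$.
Hence $C$ is an $S$-space and a cell.

For $z\in X$, the following table gives the pair $(\gamma,\rho)$ associated with $e_m$ at the
points $z$, $(z,1)$, $(z,2)$ and $(z,3)$.
\[
\begin{array}{c|ccc}
 & e_1 & e_2 & e_3\\ \hline
z & (a,\,d(z,x)) & (a,\,\delta\vee d(z,x)) & (b,\,d(z,y))\\
(z,1) & (z,\,0) & (a,\,d(z,b)) & (b,\,\varepsilon\vee d(z,a))\\
(z,2) & (b,\,d(z,a)) & (z,\,0) & (a,\,d(z,b))\\
(z,3) & (a,\,\varepsilon\vee d(z,b)) & (b,\,d(z,a)) & (z,\,0)
\end{array}
\]
In the first row, (\ref{gate}) is an instance of~(\ref{glue}), and in the other rows it is the
definition of $d$ on~$C$. We extend $\gamma$ and $\rho$ to $X'$ by~(\ref{othercells}).
The four distances vanish by the same formulas.
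\end{proof}

Finally, let $Y\subseteq X$ be a subspace whose inclusion is gated by functions $\gamma_0$ and~$\rho_0$,
and let $(e,\gamma,\rho)$ be a second gated map from $Y$ to~$X$. The \textit{reversing cell\/} of $e$ is an
isometric copy $C=\{\bar x\mid x\in X\}$ of~$X$, with
\[ g(\bar x)=\gamma(x)\in Y\subseteq X,\qquad h(\bar x)=\rho(x). \]
We write $e'(x)=\bar x$.

\begin{proposition}
\label{reversingcell}
The reversing cell is a cell over~$X$. The map $e'\colon X\to X'$ is gated, and $d(e'(e(y)),y)=0$
for all $y\in Y$.
\end{proposition}

\begin{proof}
Fix an ideal~$J$. By~(\ref{gate}), we have $x\sim_J e(y)$ if and only if $\rho(x)\in J$ and
$\gamma(x)\sim_J y$. Hence $C_J$ is the copy of the union of those classes of $X$ that meet $e(Y)$,
which proves~(C1). If $\bar x\in C_J$, then $x\sim_J e(\gamma(x))$. Since $e$ is isometric,
(C2) follows.

For $z,x\in X$, using first (\ref{glue}) and then the two gated maps, we obtain
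\begin{align*}
d(z,\bar x)&=\rho(x)\vee d(z,\gamma(x))\\
&=\rho_0(z)\vee\rho(x)\vee d(\gamma_0(z),\gamma(x))
=\rho_0(z)\vee d(e(\gamma_0(z)),x).
\end{align*}
Therefore $e'$ is gated by the functions
\[ \gamma'(z)=e(\gamma_0(z)),\quad \rho'(z)=\rho_0(z),\qquad
\gamma'(\bar z)=z,\quad \rho'(\bar z)=0, \]
extended to $X'$ by~(\ref{othercells}). The last claim follows from (\ref{glue}) and~(\ref{gatezero}).
\end{proof}

\section{Main results}
\label{section4}

For a diagram $S\colon\Ie\to\Sem$ and an object $k$ of~$\Ie$, let
\[ \kappa_k=\aleph_0+\sum_{u\colon i\to k}|S_i|, \]
where the sum runs over all morphisms with codomain~$k$.

\begin{theorem}
\label{maintheorem}
Suppose that every morphism of a small category $\Ie$ is a monomorphism, and let
$S\colon\Ie\to\Sem$ be any diagram. Then there are a diagram $G$ of free groups and a diagram $A$
of pointed sets, both indexed by~$\Ie$, with the following properties.
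\begin{itemize}
\item[{\rm (a)}] For each object~$k$, the set $A_k$ is an $S_k$-space with an ample action of~$G_k$.
\item[{\rm (b)}] For each morphism $v\colon k\to l$, the homomorphism $G_k\to G_l$ is injective, and
\[ v(ga)=v(g)\,v(a),\qquad d(v(a),v(b))=v(d(a,b)) \]
for all $g\in G_k$ and $a,b\in A_k$.
\item[{\rm (c)}] Both $A_k$ and $G_k$ have cardinality at most $\kappa_k$.
\end{itemize}
In particular, the unary algebras $(A_k,G_k)$ form a diagram that lifts~$S$.
\end{theorem}

\begin{proof}
We construct the following data by recursion on~$n\ge 0$.
\begin{itemize}
\item[(i)] A diagram $X^n\colon\Ie\to\Sets$ in which each $X^n_k$ is an $S_k$-space and
$d(v(x),v(y))=v(d(x,y))$ for every $v\colon k\to l$ and all $x,y\in X^n_k$.
\item[(ii)] If $n>0$, a presentation of each $X^n_k$ as the result of attaching cells to $X^{n-1}_k$,
such that $X^{n-1}$ is a subfunctor of $X^n$ and the gate and height functions satisfy
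$vg=gv$ and $vh=hv$ for all~$v$.
\item[(iii)] A set $\Omega^n$ of \textit{symbols}, each of which has an object of $\Ie$ as its
\textit{source}. For each $\omega\in\Omega^n$ with source $i$ and each $u\colon i\to k$, a gated map
$(e^n_{\omega,u},\gamma^n_{\omega,u},\rho^n_{\omega,u})$ from $X^{n-1}_k$ to $X^n_k$, such that
\[ v\,e^n_{\omega,u}=e^n_{\omega,vu}\,v,\qquad
v\,\gamma^n_{\omega,u}=\gamma^n_{\omega,vu}\,v,\qquad
v\,\rho^n_{\omega,u}=\rho^n_{\omega,vu}\,v \]
for every $v\colon k\to l$.
\end{itemize}
We start with $X^0_k=\{o\}$ for all~$k$, and $\Omega^0=\emptyset$.

Suppose that the data of stage $n$ are given. A \textit{request\/} with source $i$ is one of the following:
\begin{itemize}
\item[(1)] a tuple $(x,y,s,t)$ with $x,y\in X^n_i$ and $s,t\in S_i$, such that $d(x,y)\le s\vee t$;
\item[(2)] a tuple $(a,b,x,y)$ of points of $X^n_i$ such that $d(x,y)\le d(a,b)$;
\item[(3)] a symbol $\omega\in\Omega^n$ with source~$i$.
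\end{itemize}
Requests of different kinds, sources or stages are regarded as distinct. For a request $\tau$ with
source $i$ and a morphism $u\colon i\to k$, we define a cell $C_{\tau,u}$ over $X^n_k$. In cases (1)
and~(2), it is the join cell or the triple cell of the tuple obtained by applying $u$ to each entry
of~$\tau$. This tuple satisfies the required inequality by~(i), since $u\colon S_i\to S_k$ preserves
joins. In case~(3), it is the reversing cell of $e^n_{\omega,u}$, which is defined because the
inclusion $X^{n-1}_k\subseteq X^n_k$ is gated by Proposition~\ref{attach}.

Let $X^{n+1}_k$ be obtained from $X^n_k$ by attaching the cells $C_{\tau,u}$ for all requests $\tau$
and all morphisms $u$ from the source of $\tau$ to~$k$. Given $v\colon k\to l$, extend
$v\colon X^n_k\to X^n_l$ by sending $C_{\tau,u}$ into $C_{\tau,vu}$ according to the rules
\[ z_m\mapsto z_m,\qquad (w,m)\mapsto(v(w),m),\qquad \bar x\mapsto\overline{v(x)} \]
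in cases (1), (2) and~(3), respectively. This makes $X^{n+1}$ a functor.

Let $\Omega^{n+1}$ consist of $\Omega^n$ together with three new symbols $(\tau,1)$, $(\tau,2)$,
$(\tau,3)$ for each request $\tau$ of kind~(2), having the same source as~$\tau$. For a new symbol
$\omega=(\tau,m)$, let $e^{n+1}_{\omega,u}$ be the gated map $e_m$ into $C_{\tau,u}$ from
Proposition~\ref{triplecell}. For $\omega\in\Omega^n$, let $e^{n+1}_{\omega,u}$ be the gated map $e'$
into $C_{\omega,u}$ from Proposition~\ref{reversingcell}. In the latter case we have
\begin{equation}
\label{inverse}
d\bigl(e^{n+1}_{\omega,u}(e^n_{\omega,u}(w)),\,w\bigr)=0\qquad\mbox{for all }w\in X^{n-1}_k.
\end{equation}

We must check the equations in (i)--(iii) at stage $n+1$. Each of the functions $d$, $g$, $h$, $e$,
$\gamma$, $\rho$ was defined in Section~\ref{section3} by cases. The relevant case depends only on
whether the arguments are old points, whether they lie in the same cell or in a specified cell, and
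on the index $m$ for points of join cells and triple cells. Since $v$ is a monomorphism, the
assignment $(\tau,u)\mapsto(\tau,vu)$ is injective. Hence $v$ sends distinct cells into distinct
cells. It also sends old points to old points and preserves the index~$m$. Therefore the same case
applies to given arguments and to their images under~$v$ (with $vu$ in place of~$u$). In each case,
the value is obtained by composition and finite joins from the entries of the requests involved and from
the functions of stage~$n$. These are compatible with $v$ by construction and by the induction
hypothesis, and $v\colon S_k\to S_l$ preserves finite joins. Thus (i)--(iii) hold at stage $n+1$.

Now let $A_k$ be the separated quotient of $\bigcup_n X^n_k$, with base point~$o$, and let $A^n_k$ be
the image of $X^n_k$ in it. By~(i), the sets $A_k$ form a diagram whose maps are compatible with
distances as required in~(b).

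Let $\omega$ be a symbol that first appears in $\Omega^N$, and let $u$ be a morphism from its source
to~$k$. For $n\ge N$, the map $e^n_{\omega,u}$ induces an isometric map
$f^n\colon A^{n-1}_k\to A^n_k$, and (\ref{inverse}) says that $f^{n+1}f^n$ is the identity on
$A^{n-1}_k$. For $w\in A^{n-1}_k$, it follows that
\[ f^{n+2}(w)=f^{n+2}\bigl(f^{n+1}(f^n(w))\bigr)=f^n(w). \]
So $f^{n+2}$ extends $f^n$, and the two unions
\[ f_{\omega,u}=\bigcup_{j\ge 0}f^{N+2j}\qquad\mbox{and}\qquad \bigcup_{j\ge 0}f^{N+2j+1} \]
are mutually inverse isometric maps from $A_k$ to itself. Moreover,
$v\,f_{\omega,u}=f_{\omega,vu}\,v$ by~(iii).

Let $G_k$ be the free group on the set of all such pairs $(\omega,u)$, and let $(\omega,u)$ act on
$A_k$ as $f_{\omega,u}$. A morphism $v\colon k\to l$ induces a homomorphism $G_k\to G_l$ by
$(\omega,u)\mapsto(\omega,vu)$. It is injective, since it maps a basis injectively into a basis. The
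equation $v(ga)=v(g)v(a)$ holds for the generators, hence for their inverses, and hence for all
$g\in G_k$. This proves~(b).

To prove~(a), we use requests with source $k$ and the morphism $u=\identity_k$. Any finitely many points
of $A_k$ are represented in some $X^n_k$. The request $(o,o,s,0)$ produces a point at distance $s$
from~$o$, which gives~(A1). Condition (A2) follows from Proposition~\ref{joincell}. If
$d(x,y)\le d(a,b)$ and $\tau$ is the corresponding request of kind~(2), then
Proposition~\ref{triplecell} shows that the generators $g_m=((\tau,m),\identity_k)$ witness~(A3).

For~(c), note that $\kappa_i\le\kappa_k$ whenever there is a morphism $i\to k$, since composition with
it is injective. It follows by induction on $n$ that, for all~$k$, there are at most $\kappa_k$ points in
$X^n_k$ and at most $\kappa_k$ requests and symbols of stage $n$ with source~$k$. The bounds for $A_k$
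and $G_k$ are then immediate.

Finally, Proposition~\ref{criterion} yields isomorphisms $\Conc A_k\cong S_k$ sending $\Theta(a,b)$ to
$d(a,b)$. They are natural by~(b) and part~(a) of Proposition~\ref{functor}.
\end{proof}

\begin{remark}
{\rm The construction has $\omega$ stages, whatever the size of~$\Ie$, and it involves no choices.
The axiom of choice was used only for the estimate in part~(c).}
\end{remark}

Our first consequence answers the question from~\cite{GW}.

\begin{corollary}
\label{posets}
Let $P$ be any poset and let $S\colon P\to\Sem$ be any diagram. Then $S$ is lifted by a diagram of
unary algebras $(A_p,\Omega_p)$ such that, whenever $p\le q$, we have $\Omega_p\subseteq\Omega_q$ and
the map $A_p\to A_q$ preserves the operations in~$\Omega_p$. If $P$ and all the semilattices $S_p$ are
countable, then the sets $A_p$ and $\Omega_p$ can be taken to be countable.
\end{corollary}

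\begin{proof}
In the proof of Theorem~\ref{maintheorem}, the morphism $u$ in a generator $(\omega,u)$ of $G_p$ is
determined by $\omega$ and~$p$. Hence we may identify $G_p$ with the free group on the symbols whose
source is less than or equal to~$p$. The homomorphisms $G_p\to G_q$ then become inclusions, and we take
$\Omega_p=G_p$.
\end{proof}

T\r{u}ma's theorem extends to diagrams as follows.

\begin{corollary}
\label{intervals}
If every morphism of a small category $\Ie$ is a monomorphism, then for every diagram $S\colon\Ie\to\Sem$
there is a diagram of pairs of groups $(G_k,H_k)$, with $G_k$ free, together with natural isomorphisms
$[H_k,G_k]\cong\Idl\,S_k$.
\end{corollary}

\begin{proof}
Let $H_k$ be the stabilizer of the base point of~$A_k$. The actions are transitive and the maps of the
diagram preserve base points, so $A_k\cong G_k/H_k$ naturally. Now apply part~(b) of
Proposition~\ref{functor}.
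\end{proof}

The case in which $\Ie$ has a single object is already of interest.

\begin{corollary}
\label{actions}
Suppose that a group $\Gamma$ acts by automorphisms on an algebraic lattice~$L$. Then there is a free
group $G$ on which $\Gamma$ acts by automorphisms, a $\Gamma$-invariant subgroup $H$ of~$G$, and a
$\Gamma$-equivariant isomorphism $[H,G]\cong L$.
\end{corollary}

\begin{proof}
View $\Gamma$ as a category with one object, and apply Corollary~\ref{intervals} to its action on the
semilattice of compact elements of~$L$.
\end{proof}

Although Theorem~\ref{maintheorem} concerns small categories, it also yields a representation of all
semilattices at once, provided that only embeddings are allowed as morphisms.

\begin{corollary}
\label{embeddings}
There is a functor $S\mapsto(G(S),H(S))$ from the category of semilattices and injective homomorphisms to
the category of pairs of groups, such that $[H(S),G(S)]\cong\Idl\,S$ naturally in~$S$.
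\end{corollary}

\begin{proof}
Let $\Ie$ be the small category of semilattices whose underlying set is a natural number, with injective
homomorphisms. Apply Theorem~\ref{maintheorem} to the inclusion $\Ie\to\Sem$, obtaining groups $G_T$ acting
on pointed $T$-spaces $A_T$. For an arbitrary semilattice~$S$, the embeddings $T\to S$ with $T$ in $\Ie$
form a directed preordered set, since finitely generated semilattices are finite. Let $G(S)$ and $A(S)$ be
the colimits of the groups $G_T$ and the sets $A_T$ over it. By part~(b) of the theorem, $A(S)$ is a pointed
$S$-space on which $G(S)$ acts by isometric maps, and the construction is functorial for embeddings of
semilattices.

Each instance of (A1), (A2) or (A3) involves finitely many points and finitely many elements of~$S$, which
come from a single~$T$. Since $T\to S$ is an order embedding, the inequalities among them already hold
in~$T$. Hence the action on $A(S)$ is ample. Let $H(S)$ be the stabilizer of the base point, and conclude
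by Propositions \ref{criterion} and~\ref{functor}.
\end{proof}

\section{On monomorphisms}
\label{section5}

The hypothesis on $\Ie$ was used in the proof of Theorem~\ref{maintheorem} to keep distinct cells apart. We
now show that it cannot be weakened, even if operations of arbitrary arities are allowed. The argument
generalizes an observation of T\r{u}ma and Wehrung~\cite{TW} about retractions.

\begin{theorem}
\label{converse}
For a small category~$\Ie$, the following statements are equivalent.
\begin{itemize}
\item[{\rm (a)}] Every morphism of $\Ie$ is a monomorphism.
\item[{\rm (b)}] Every diagram $\Ie\to\Sem$ is lifted by a diagram of coset spaces of free groups.
\item[{\rm (c)}] Every diagram $\Ie\to\Sem$ is lifted by a diagram in $\Alg$.
\end{itemize}
\end{theorem}

\begin{proof}
We have proved that (a) implies~(b), and (b) clearly implies~(c). Suppose that (a) fails, and choose distinct
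morphisms $u,u'\colon i\to k$ and a morphism $v\colon k\to l$ with $vu=vu'$. For each object~$j$, let $S_j$ be
the semilattice of finite sets of morphisms $i\to j$, under union. Composition makes this a diagram
$S\colon\Ie\to\Sem$. The maps $S(u)$ and $S(u')$ are different, since they send $\{\identity_i\}$ to $\{u\}$
and $\{u'\}$, respectively. On the other hand, $S(v)$ sends nonzero elements to nonzero elements.

Assume that a diagram $A$ lifts~$S$. If $a,b\in A_k$ have the same image in~$A_l$, then $\Conc A(v)$ sends
$\Theta(a,b)$ to zero. Hence $\Theta(a,b)$ is zero, that is, $a=b$. So the function underlying $A(v)$ is
injective, and the equality $vu=vu'$ implies that $A(u)$ and $A(u')$ have the same underlying function. By
part~(a) of Proposition~\ref{functor}, they induce the same homomorphism $\Conc A_i\to\Conc A_k$. This
contradicts the fact that $S(u)\ne S(u')$.
\end{proof}

It is also essential, here as in~\cite{GW}, that new operations may appear along the arrows of a diagram of
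unary algebras.

\begin{example}
{\rm Consider the embedding of the two-element chain into the three-element chain that preserves both bounds.
Suppose that it is lifted by a homomorphism $f\colon A\to B$ of unary algebras with the same operation symbols.
As in the previous proof, $f$ is injective, so we may view $A$ as a subalgebra of~$B$. The union of $A\times A$
and the diagonal of $B$ is then a congruence of~$B$. It is the image of the largest congruence of~$A$, so it
equals $B\times B$. Since $B$ has more than one element, this forces $A=B$, which is impossible because $A$ has
two congruences and $B$ has three.}
\end{example}

The related problem of lifting diagrams within a single similarity type that includes operations of higher
arity, studied in~\cite{Lampe}, is a different one, and we make no claim about it.

\end{document}
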